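# Boundary feedback for the viscous Saint-Venant equations: a sharp small-viscosity criterion, uniform decay, and nonlinear stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayat and Lichtlé proved exponential stability of the linearized viscous Saint-Venant equations in a flat channel. Their theorem needs small viscosity $\mu$, a Froude number above about $0.54$, and dissipative boundary gains, and their proof gives a decay rate $O(\mu)$. For every subcritical Froude number, we determine exactly which gains are stabilizing for small $\mu$, apart from explicit threshold cases. The decay estimate is uniform in $\mu$, and the optimal rate converges to the inviscid rate. The analysis allows general slope and friction. We also prove local exponential stability of the nonlinear system, which they left open.

## 1. Introduction

### 1.1 Setting

Put $\nu=4\mu$. On $0<x<L$ we consider

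$$H_t+(HV)_x=0,\qquad V_t+VV_x+gH_x+S_\mu(x,H,V)=\nu\,\frac{(HV_x)_x}{H},\tag{1}$$

$$V(t,0)=B_0(H(t,0)),\quad V_x(t,0)=0,\quad V(t,L)=B_1(H(t,L),V_x(t,L)).\tag{2}$$

The source $S_\mu\in C^2([0,L]\times(0,\infty)^2)$, $\mu\ge0$, contains friction and slope. We assume that $S_\mu\to S_0$ in $C^1$ on compact sets as $\mu\to0$.

Fix a $C^1$ steady state $(\bar H,\bar V)$ of the inviscid equations ($\mu=0$) with
$$0<\bar V<\bar c:=\sqrt{g\bar H}\quad\text{on }[0,L].$$
Its Froude number is $\bar F=\bar V/\bar c$. The *flat model* of Hayat and Lichtlé [5] is the case
$$S_\mu=\frac{3\mu\kappa V}{H(3\mu+\kappa H)},\qquad S_0=0,\qquad (\bar H,\bar V)\text{ constant},$$
where $\kappa>0$.

Let $(H^*,V^*)$ be the steady state of (1) that equals $(\bar H,\bar V)$ at $x=0$ and has $V^*_x(0)=0$ (Lemma 5). The feedback laws $B_0,B_1$ are $C^2$, may depend on $\mu$, and are satisfied by $(H^*,V^*)$. For a perturbation $(h,v)$ their linearization is

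$$v(0)=-b_0h(0),\qquad v_x(0)=0,\qquad v(L)=b_1h(L)+\mu c_1v_x(L),\tag{3}$$

with gains $b_0,b_1,c_1$ independent of $\mu$. The dimensionless gains are
$$\beta_0=b_0\sqrt{\bar H(0)/g},\qquad \beta_1=b_1\sqrt{\bar H(L)/g},\qquad k=c_1\bar c(L)/4 .$$

### 1.2 Previous results

The best previous result that I know for this problem is the main theorem of [5]. Evaluating the endpoints of its gain intervals at $\mu=0$, it reads as follows. *In the flat model, suppose that $F=\bar F$ satisfies $F^2>1-1/\sqrt2$ and that*

$$F\beta_0^2-2\beta_0+F<0,\quad F\beta_1^2+2\beta_1+F>0,\quad (1-F^2)k^2+2(F+\beta_1)k+\beta_1^2<0.\tag{4}$$

*Then the linearized system is exponentially stable in $L^2$ for all small $\mu$.* The proof gives a rate $O(\mu)$. Nonlinear stability and sloped channels are left open there.

For $\mu=0$, friction and slope were treated by Bastin and Coron [2] and by Hayat and Shang [6,7]. It is shown in [5] that the Lyapunov functions of [6,7] fail when $\mu>0$. In other feedback systems, an arbitrarily small diffusion can destroy stability [3].

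Nonlinear viscous results are known for states at rest [8,9]. Melinand and Zumbrun [10] showed that spectral stability implies nonlinear stability for isentropic gas flow on an interval with Dirichlet data. Boundary-layer theory [4,11] gives estimates uniform in the viscosity under an Evans condition, but does not identify the long-time decay rate.

### 1.3 New results

We assume throughout that

$$b_0\ne0,\qquad\text{and either }c_1\neq0\text{ or }b_1=c_1=0.\tag{5}$$

Then the linearization generates a semigroup $e^{tA_\mu}$ on $L^2$ (Lemma 6). If $c_1=0\neq b_1$ it does not (Remark 7).

Let $\omega_\mu$ be the growth bound of $e^{tA_\mu}$. Let $\omega_0$ be the supremum of the real parts of the eigenvalues of the inviscid linearization at $(\bar H,\bar V)$, with $v(0)=-b_0h(0)$ and $v(L)=b_1h(L)$. We use $\sup\emptyset=-\infty$.

For $k\ge\frac12$ put $\Theta(k)=1$. For $0<k<\frac12$ put $\Theta(k)=k(1+y_k)$, where $y_k$ is the positive root of

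$$2k^2y^2-\bigl(1-\bar F(L)k-2k^2\bigr)y-\bar F(L)k=0.\tag{6}$$

Define
$$\sigma_0=\beta_0(1+\beta_0),\qquad 
\sigma_1=\begin{cases}1+\beta_1,&k\le0,\\ -\beta_1-\Theta(k),&k>0.\end{cases}$$

**Theorem 1.**

(a) *Let $\sigma_0>0$ and $\sigma_1>0$. For every $\omega>\omega_0$ there are $C,\mu_0>0$ such that*
$$\|e^{tA_\mu}\|_{L^2\to L^2}\le Ce^{\omega t}\qquad(t\ge0,\ 0<\mu<\mu_0).$$
*Moreover, $\omega_\mu\to\omega_0$ as $\mu\to0$.*

(b) *Let $\sigma_0<0$ or $\sigma_1<0$. There is $\delta>0$ such that, for all small $\mu$, $A_\mu$ has an eigenvalue with real part at least $\delta/\mu$.*

Write $\mathsf H^j$ for the Sobolev spaces on $(0,L)$, and put $X=\mathsf H^1\times\mathsf H^2$.

**Theorem 2.** *Let $c_1\ne0$. Fix a small $\mu$ with $\omega_\mu<0$, and let $0<\gamma<-\omega_\mu$. There are $\varepsilon_0,C>0$ with the following property. If the initial state satisfies (2) and lies within $\varepsilon_0$ of $(H^*,V^*)$ in $X$, then (1)–(2) has a unique global solution with*
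$$(H,V)\in C([0,\infty);X)\cap C^1([0,\infty);L^2),\qquad V_t\in L^2_{\rm loc}([0,\infty);\mathsf H^1).$$
*It satisfies*
$$\|(H-H^*,V-V^*)(t)\|_X\le Ce^{-\gamma t}\|(H-H^*,V-V^*)(0)\|_X .$$

Put $r_i=(\beta_i-1)/(\beta_i+1)$ and $\sigma_2=(\beta_0+\beta_1)(1+\beta_0\beta_1)$.

**Corollary 3 (flat model).** *Let $0<\bar F<1$ be arbitrary, and suppose $\sigma_0\sigma_1\sigma_2\ne0$. For all small $\mu$, the linearized system is exponentially stable if and only if*
$$\sigma_0>0,\qquad\sigma_1>0,\qquad\sigma_2>0 .$$
*In that case the decay estimate is uniform in $\mu$, and*
$$\lim_{\mu\to0}\omega_\mu=\frac{\bar c^{\,2}-\bar V^2}{2\bar cL}\,\log|r_0r_1|\in[-\infty,0).$$
*If also $c_1\neq0$, the nonlinear system is locally exponentially stable. The stable set contains all gains satisfying (4), and all gains with $b_0>0$, $b_1\ge0$, $c_1<0$.*

**Corollary 4 (slope and friction).** *Suppose that $g\,\partial_VS_0\ge V\partial_HS_0$ along $(\bar H,\bar V)$, and that*
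$$\bar F(0)<\beta_0<1/\bar F(0),\qquad \beta_1>-\bar F(L),\qquad c_1<0 .$$
*Then, for small $\mu$, the linearized system is exponentially stable uniformly in $\mu$, and the nonlinear system is locally exponentially stable.*

The hypothesis on $S_0$ holds for every slope profile combined with laminar, Chézy or Manning friction.

I make no claim at the thresholds $\sigma_i=0$. The constant $\mu_0$ is not explicit, and the constants in Theorem 2 may depend on $\mu$.

**Method.** A rational parametrization of the dispersion relation diagonalizes the resolvent equation at all frequencies and factors both boundary determinants. The reduction to boundary determinants follows the philosophy of [4,11]. The treatment of initial data in §5.1 is in the spirit of Rauch [12]. Section 6 combines linear decay with a nonlinear damping estimate, a strategy used by Zumbrun and coauthors (see [10]).

**Notation.** $\|\cdot\|$ is the $L^2$ norm. In §§2–5, functions are complex valued and the constants $C,\delta>0$ do not depend on $\mu$ or on the spectral parameter.

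## 2. Steady states and the linear operator

**Lemma 5.** *For small $\mu$, the steady state $(H^*,V^*)\in C^2([0,L])$ exists. It converges uniformly to $(\bar H,\bar V)$ as $\mu\to0$. The functions $V_x^*$ and $\nu V^*_{xx}$ stay bounded, and converge pointwise on $(0,L]$ to $\bar V_x$ and $0$.*

*Proof.* We have $H^*V^*=Q_0:=\bar H\bar V$. Put $y=V^*$, $\zeta=y'/y$, and
$$\Gamma(y)=\frac{gQ_0}{y^2}-y,\qquad \phi_\mu(x,y)=\frac{S_\mu(x,Q_0/y,y)}{y\,\Gamma(y)}.$$
The stationary problem is
$$y'=y\zeta,\qquad \nu\zeta'=-\Gamma(y)\bigl(\zeta-\phi_\mu(x,y)\bigr),\qquad y(0)=\bar V(0),\quad\zeta(0)=0,$$
whereas $\bar V'=\bar V\phi_0(x,\bar V)$.

As long as $y$ stays in a small fixed tube around $\bar V$, we have $\Gamma(y)\ge\delta$. Hence $|\zeta|\le\sup|\phi_\mu|\le C$, and $x\mapsto\phi_\mu(x,y(x))$ is uniformly Lipschitz. Duhamel's formula then gives
$$|\zeta-\phi_\mu(x,y)|\le C(e^{-\delta x/\nu}+\nu).$$
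So $y'-y\phi_0(x,y)\to0$ in $L^1$. By Gronwall's lemma, $y$ stays in the tube up to $x=L$ and converges uniformly to $\bar V$. The other claims follow from the last display and $y''=y(\zeta'+\zeta^2)$. ∎

In the unknown $u=(\rho,v)$, with $\rho=h/H^*$, the linearization of (1) is $u_t=\mathcal Au$, where

$$\mathcal Au=-\begin{pmatrix}V^*\rho_x+v_x+av\\ (V^*-\nu a)v_x+c^2\rho_x+a_1\rho+a_2v-\nu v_{xx}\end{pmatrix},$$

$$a=\frac{H^*_x}{H^*},\qquad c^2=gH^*-\nu V_x^*,\qquad a_1=gH_x^*+H^*\partial_HS_\mu,\qquad a_2=V_x^*+\partial_VS_\mu .$$

Put $F=V^*/c$. By Lemma 5, $c\to\bar c$ and $F\to\bar F$ uniformly. We always take $\mu$ so small that $F$ stays in a fixed compact subset of $(0,1)$. The functions $a,a_1,a_2,c_x,F_x$ stay bounded, and converge pointwise on $(0,L]$ to their inviscid counterparts.

Set $p=c\rho$ and $s=\nu v_x/c$. The conditions (3), with boundary data $d_0,d_1$ added, become

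$$v+\beta_0p=d_0,\quad s=0\quad\text{at }x=0;\qquad v-\beta_1^\nu p-k^\nu s=d_1\quad\text{at }x=L.\tag{7}$$

Here $\beta_1^\nu=b_1H^*(L)/c(L)\to\beta_1$ and $k^\nu=c_1c(L)/4\to k$. The operator $A_\mu$ is $\mathcal A$ restricted to those $u\in X$ that satisfy (7) with $d_0=d_1=0$.

The equation $(\lambda-\mathcal A)u=f$ is a regular first-order system for $(\rho,v,v_x)$. So, with three boundary conditions, *uniqueness implies existence for all data*, and the solution operator is analytic in $\lambda$ wherever uniqueness holds.

Use the inner product with $\langle u,u\rangle=\int(|p|^2+|v|^2)$, which is uniformly equivalent to the usual one. For $u\in X$, integration by parts gives

$$\operatorname{Re}\langle\mathcal Au,u\rangle+\tfrac\nu2\|v_x\|^2\le C\|u\|^2+J(0)-J(L),\tag{8}$$

$$J=\tfrac12V^*(|p|^2+|v|^2)+c\operatorname{Re}\bigl((p-s)\overline v\bigr).$$

**Lemma 6.** *Under (5), $A_\mu$ generates a $C_0$ semigroup on $L^2$.*

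*Proof.* Since $\beta_0\ne0$, we have $J(0)\le C|v(0)|^2$. If $c_1\ne0$, eliminate $s(L)$ by (7) and apply Young's inequality to get $-J(L)\le C|v(L)|^2$. If $b_1=c_1=0$, then $J(L)\ge0$.

Since $\|v\|_\infty^2\le\epsilon\|v_x\|^2+C_\epsilon\|v\|^2$, a shift of $A_\mu$, depending on $\mu$, is dissipative. For large real $\lambda$, the operator $\lambda-A_\mu$ is therefore injective, hence surjective. Its domain is dense, so the Lumer–Phillips theorem applies. ∎

**Remark 7.** Let $c_1=0\ne b_1$, and fix $\mu$. Take a cutoff $\chi$ equal to $0$ near $0$ and to $1$ near $L$, and put
$$u_\lambda=\chi\,\bigl(e^{\lambda(x-L)},\ b_1H^*(L)e^{\sqrt{\lambda/\nu}\,(x-L)}\bigr).$$
This function satisfies (3). As $\lambda\to+\infty$, we have $\|u_\lambda\|\asymp\lambda^{-1/4}$ and $\|(\lambda-\mathcal A)u_\lambda\|=O(\lambda^{1/2})$. This violates the Hille–Yosida bound, so there is no semigroup on $L^2$.

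## 3. The three modes

For $F$ in a compact subset of $(0,1)$, define
$$\mathcal L(w)=(w^2-1)\Bigl(1+\frac Fw\Bigr),\qquad \xi(w)=\frac1w-w .$$
Then

$$\mathcal L=w^2-1-F\xi=-(w+F)\xi,\qquad \operatorname{Re}\xi=(|w|^{-2}-1)\operatorname{Re}w .\tag{9}$$

**Lemma 8.** *For $\operatorname{Re}\Lambda\ge0$, the equation $\mathcal L(w)=\Lambda$ has three simple roots $w_1,w_2,w_3$. They are analytic in $(\Lambda,F)$ and equal $1,-F,-1$ at $\Lambda=0$. With $\xi_j=\xi(w_j)$:*

1. *For $\Lambda\neq0$, we have $\operatorname{Re}w_1>0$, $\operatorname{Re}w_2<0$, $\operatorname{Re}w_3<0$, and $|w_2|<1<|w_1|,|w_3|$.*
2. *Near $\Lambda=\infty$, the functions $w_1/\sqrt\Lambda$, $\Lambda w_2$, $w_3/\sqrt\Lambda$ are analytic in $(\Lambda^{-1/2},F)$, with limits $1,-F,-1$.*
3. *We have $\operatorname{Re}\xi_1\le0\le\operatorname{Re}\xi_3$ and $\operatorname{Re}\xi_2\le-\delta$. If $\Lambda$ is bounded away from $0$, so are $\operatorname{Re}\xi_1$ and $\operatorname{Re}\xi_3$.*

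*Proof.* The equation is $w^3+Fw^2-(1+\Lambda)w-F=0$, so

$$w_1+w_2+w_3=-F,\qquad w_1w_2w_3=F.\tag{10}$$

Suppose a root lies on the imaginary axis or the unit circle. Then $\operatorname{Re}\xi=0$, so (9) gives $\operatorname{Re}w^2\ge1$. This forces $w=\pm1$ and $\Lambda=0$.

For $\Lambda>0$, sign changes give one root in each of $(1,\infty)$, $(-F,0)$ and $(-\infty,-1)$. The set $\{\operatorname{Re}\Lambda\ge0\}\setminus\{0\}$ is connected, so part 1 follows. In particular the roots are simple, hence analytic.

For part 2, put $\epsilon=\Lambda^{-1/2}$ and $w=W/\epsilon$. The equation becomes $(W^2-\epsilon^2)(W+F\epsilon)=W$. Apply the implicit function theorem at $\epsilon=0$, $W=\pm1$, and use (10) for $w_2$.

The claims on $\xi_1$ and $\xi_3$ follow from (9), parts 1 and 2, and compactness. Finally,
$$F\operatorname{Re}\xi_2=\operatorname{Re}w_2^2-1-\operatorname{Re}\Lambda\le|w_2|^2-1,$$
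and $\sup|w_2|<1$. ∎

Let $\Omega$ be the range of $w_3$ on $\operatorname{Re}\Lambda\geq0$. By Lemma 8,
$$\Omega=\{-1\}\cup\{w:\ \operatorname{Re}w<0,\ |w|>1,\ \operatorname{Re}\mathcal L(w)\ge0\}.$$
Thus $\Omega\cap\mathbb R=(-\infty,-1]$, and $\mathcal L>0$ on $(-\infty,-1)$. By (9), $\operatorname{Re}w^2\ge1$ on $\Omega$. Hence $\operatorname{Re}w<-1$ on $\Omega\setminus\{-1\}$.

**Lemma 9.** *Let $F=\bar F(L)$ and $q(w)=k(w^2-1)+w-\beta_1$. Then $q$ has no root in $\Omega$ if and only if $\sigma_1>0$. If $\sigma_1<0$, it has a root in $\Omega$ with $\operatorname{Re}\mathcal L>0$.*

*Proof.* For $k\neq0$, nonreal roots of $q$ have real part $\alpha=-1/(2k)$. They can lie in $\Omega$ only if $0<k<\frac12$.

If $k\le0$, then on $(-\infty,-1]$ the function $q$ increases from $-\infty$ to $q(-1)=-\sigma_1$. If $k\ge\frac12$, it decreases from $+\infty$ to $q(-1)=\sigma_1$. This settles these two cases.

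Let $0<k<\frac12$, so that $\alpha<-1$. The product of the roots is $y=-1-\beta_1/k$, and $\sigma_1=k(y-y_k)$. If $y\le\alpha^2$, there is a real root $w\le\alpha<-1$. If $y>\alpha^2$, the roots are nonreal, $|w|^2=y>1$, and
$$\operatorname{Re}\mathcal L(w)=2\alpha^2-y-1+F\alpha(1-1/y).$$
The right side is strictly decreasing for $y>0$. It equals $\mathcal L(\alpha)>0$ at $y=\alpha^2$, and it vanishes at $y=y_k$ by (6). So $y_k>\alpha^2$, and the claims follow. ∎

## 4. A uniform resolvent estimate

### 4.1 Diagonalization

Fix $\omega\in\mathbb R$ and consider

$$(\lambda+\omega-\mathcal A)u=f,\qquad\operatorname{Re}\lambda\ge0 .\tag{11}$$

Put $\Lambda(x)=\nu\lambda/c(x)^2$ and $U=(p,v,s)$. Then (11) is equivalent to

$$U_x=\frac c\nu\,GU+MU+\Bigl(\frac{f_1}F,\ 0,\ \frac{f_1}F-\frac{f_2}c\Bigr),\tag{12}$$

where
$$GU=\Bigl(-\frac{\Lambda p+s}F,\ \ s,\ \ \Lambda v+Fs-\frac{\Lambda p+s}F\Bigr),$$

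$$MU=\Bigl(\frac{c_x}cp-\frac{av+\omega p/c}F,\ \ 0,\ \ \frac{a_1p}{c^2}+\frac{(a_2+\omega)v}c-\frac{av+\omega p/c}F-\Bigl(a+\frac{c_x}c\Bigr)s\Bigr).$$

By (9), the vector $(1,w_j,1-w_j^2)$ is an eigenvector of $G$ with eigenvalue $\xi_j$.

Let $m=\max(1,\nu|\lambda|)^{1/2}$. When $\nu\lambda$ stays bounded, we may equally take $m=1$. Define $z=(z_1,z_2,z_3)$ by

$$\begin{pmatrix}p\\v\\s/m\end{pmatrix}=Pz,\qquad 
P=\begin{pmatrix}1/w_1&1&1/w_3\\1&w_2&1\\ \xi_1/m&(1-w_2^2)/m&\xi_3/m\end{pmatrix}.$$

By Lemma 8, the matrices $P$, $\Lambda\partial_\Lambda P$ and $\partial_FP$ are uniformly bounded. Since $\Lambda_x=-2\Lambda c_x/c$, so is $P_x$. The inverse $P^{-1}$ is uniformly bounded because
$$|\det P|=\frac{|w_1-w_2|\,|w_1-w_3|\,|w_2-w_3|}{m\,|w_1w_3|}\ge\delta .$$
The first two components of $MU$ do not involve $s$, so replacing $s$ by $s/m$ keeps $M$ bounded. Therefore

$$z_x=\operatorname{diag}(\theta_1,\theta_2,\theta_3)z+Nz+\tilde f,\qquad \theta_j=\frac{c\,\xi_j}\nu,\qquad |N|\le C,\quad|\tilde f|\le C|f|.\tag{13}$$

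By (9), we also have

$$\theta_j=-\frac{\lambda}{c\,(w_j+F)}\qquad(j=1,3).\tag{14}$$

Put $x_1=x_2=0$ and $x_3=L$. Duhamel's formula reads

$$z_j(x)=e^{\int_{x_j}^x\theta_j}z_j(x_j)+\int_{x_j}^xe^{\int_y^x\theta_j}(Nz+\tilde f)_j(y)\,dy .\tag{15}$$

All these exponentials have modulus at most $1$. For $j=2$, we have $|e^{\int_y^x\theta_j}|\le e^{-\delta|x-y|/\nu}$. If $\nu\lambda$ is bounded away from $0$, this bound holds for every $j$.

### 4.2 The boundary conditions

At $x=0$, write (7) as $v+\beta_0p=d_0$ and $s/m=0$, and regard these as equations for $(z_1,z_2)$. By (10), their determinant is

$$D_{\rm in}=\frac{(w_1-w_2)\bigl(1+w_1w_2+\beta_0(w_1+w_2)\bigr)}{mw_1}
=\frac{(w_1-w_2)(w_3+F)(1-\beta_0w_3)}{mw_1w_3}.\tag{16}$$

Let $q^\nu$ be $q$ with coefficients $k^\nu,\beta_1^\nu$. The condition at $x=L$ is

$$\frac{q^\nu(w_1)}{w_1}z_1+q^\nu(w_2)z_2+\frac{q^\nu(w_3)}{w_3}z_3=d_1.\tag{17}$$

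**For the rest of §4, assume $\sigma_0>0$ and $\sigma_1>0$.** In particular $\beta_0,\beta_1\ne-1$.

Since $\sigma_0>0$, we have $1/\beta_0\notin\Omega$. Lemma 8(2) and compactness give $|D_{\rm in}|\ge\delta$.

If $k\ne0$, Lemmas 8 and 9 give $|q^\nu(w_3)/w_3|\ge\delta m$ for small $\nu$, while the other coefficients in (17) are $O(m)$. If $k=\beta_1=0$, the three coefficients are $1,w_2,1$. In either case (7) takes the form

$$\begin{aligned}z_j(0)&=R_jz_3(0)+O(|d_0|)\qquad(j=1,2),\\ z_3(L)&=R_3z_1(L)+R_4z_2(L)+O(|d_1|),\end{aligned}\tag{18}$$

with uniformly bounded $R_j$. Evaluating at $\Lambda=0$ shows that

$$(R_1,R_2,R_3)\to(r_0,0,r_1)\qquad\text{as }\nu\to0\text{ and }\nu\lambda\to0.\tag{19}$$

### 4.3 The inviscid problem

Let $M_0$ be $M$ with the inviscid coefficients. Let $P_0$ be $P$ at $\Lambda=0$, $F=\bar F$, $m=1$. As $\nu\to0$ and $\nu\lambda\to0$, dominated convergence gives
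$$N\to(n_{ij}):=P_0^{-1}(M_0P_0-P_0')\quad\text{in }L^1 .$$
The functions $n_{ij}$ are $C^1$.

We claim that, with $p=z_1-z_3$ and $v=z_1+z_3$, the inviscid eigenvalue problem for the eigenvalue $\lambda+\omega$ is

$$\begin{gathered}z_1'=-\frac{\lambda z_1}{\bar c+\bar V}+n_{11}z_1+n_{13}z_3,\qquad z_3'=\frac{\lambda z_3}{\bar c-\bar V}+n_{31}z_1+n_{33}z_3,\\ z_1(0)=r_0z_3(0),\qquad z_3(L)=r_1z_1(L).\end{gathered}\tag{20}$$

To check this, drop the bars and put $U=(p,v,0)$. The inviscid equations read
$$U_x=\frac\lambda c\Bigl(-\frac pF,\,0,\,v-\frac pF\Bigr)+v_x\Bigl(-\frac1F,\,1,\,F-\frac1F\Bigr)+M_0U .$$
The first and third rows of $P_0^{-1}$ are $\frac12(1,1,-\frac1{1+F})$ and $\frac12(-1,1,\frac1{1-F})$. Both annihilate the vector multiplying $v_x$. The first and third columns of $P_0$ are the constant vectors $(\pm1,1,0)$. Applying the two rows therefore gives the differential equations in (20). Both differential systems have two-dimensional solution spaces, so they are equivalent. The boundary conditions are immediate.

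We will use the following averaging step twice.

**Averaging.** Suppose that uniformly bounded sequences $z_1,z_3$ satisfy
$$z_i'=\theta_iz_i+n_{i1}z_1+n_{i3}z_3+o(1)\quad\text{in }L^1\qquad(i=1,3).$$
Suppose also that $\Delta=\theta_1-\theta_3$ satisfies $\|1/\Delta\|_{W^{1,\infty}}\to0$. Put
$$y_1=z_1+n_{13}z_3/\Delta,\qquad y_3=z_3-n_{31}z_1/\Delta .$$
Direct differentiation gives

$$y_i-z_i\to0\ \text{ uniformly},\qquad y_i'=(\theta_i+n_{ii})y_i+o(1)\ \text{ in }L^1.\tag{21}$$

Solve the differential equations in (20) with $(z_1,z_3)(0)=(r_0,1)$, and put $D_0(\lambda)=z_3(L)-r_1z_1(L)$. This entire function vanishes exactly when $\lambda+\omega$ is an inviscid eigenvalue. Let
$$\tau_\pm=\int_0^L\frac{dx}{\bar c\pm\bar V},\qquad\tau=\tau_++\tau_-,\qquad K=r_0r_1\exp\int_0^L(n_{11}-n_{33}).$$
For $\lambda$ in a vertical strip, $z_1$ and $z_3$ are bounded by Gronwall's lemma. So (21) gives, uniformly in the strip,

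$$e^{-\lambda\tau_--\int_0^L n_{33}}D_0(\lambda)=1-Ke^{-\lambda\tau}+o(1)\qquad(|\operatorname{Im}\lambda|\to\infty).\tag{22}$$

In particular $D_0\not\equiv0$. If $K\neq0$, apply Hurwitz's theorem to the translates of (22) by $2\pi in/\tau$, as $n\to\infty$. It gives zeros of $D_0$ whose real parts tend to $\tau^{-1}\log|K|$. Hence $\tau^{-1}\log|K|\le\omega_0-\omega$, and so

$$\omega>\omega_0\ \Longrightarrow\ |K|<1.\tag{23}$$

### 4.4 The estimate

**Proposition 10.** *Let $\sigma_0,\sigma_1>0$ and $\omega>\omega_0$. For all small $\mu$ and all $\operatorname{Re}\lambda\ge0$, the problem (11), (7) has a unique solution, and*
$$\|u\|_\infty\le C\bigl(\|f\|+|d_0|+|d_1|\bigr).$$

*Proof.* It suffices to prove this a priori bound for $z$. If it fails, there is a sequence of solutions with
$$\nu\to0,\qquad \|z\|_\infty=1,\qquad \|f\|+|d_0|+|d_1|\to0 .$$
After passing to a subsequence, either $\nu\lambda$ is bounded away from $0$, or $\nu\lambda\to0$.

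*Case 1: $\nu\lambda$ is bounded away from $0$.* All the integrals in (15) tend to $0$ uniformly. The values $z_1(L)$, $z_2(L)$, $z_3(0)$ also tend to $0$. By (18), so do $z_1(0)$, $z_2(0)$, $z_3(L)$. Then (15) gives $\|z\|_\infty\to0$, a contradiction.

Now let $\nu\lambda\to0$. By (18), (19) and (15), $z_2\to0$ uniformly. Hence, for $i=1,3$,
$$z_i'=\theta_iz_i+n_{i1}z_1+n_{i3}z_3+o(1)\quad\text{in }L^1,$$
and the boundary conditions in (20) hold up to $o(1)$. Along a further subsequence, one of the following two cases occurs.

*Case 2: $\lambda$ converges.* By (14) and the Arzelà–Ascoli theorem, a subsequence of $(z_1,z_3)$ converges uniformly to a nonzero solution of (20). This gives an inviscid eigenvalue with real part at least $\omega>\omega_0$, which is impossible.

*Case 3: $|\lambda|\to\infty$.* By (14), $|\Delta|\ge\delta|\lambda|$ and $|\Delta_x|\le C|\lambda|$, so (21) applies. Since $\operatorname{Re}\theta_1\le0\le\operatorname{Re}\theta_3$,
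$$|y_1(x)|\le e^{\int_0^xn_{11}}|y_1(0)|+o(1),\qquad |y_3(x)|\le e^{-\int_x^Ln_{33}}|y_3(L)|+o(1).$$
The boundary conditions now give $|y_1(0)|\le|K|\,|y_1(0)|+o(1)$. By (23), $y_1(0)\to0$. Then $y_1$ and $y_3$ tend to $0$ uniformly, again a contradiction. ∎

## 5. Proof of Theorem 1

### 5.1 The uniform bound

Let $A^\flat$ be $\mathcal A$ with the auxiliary boundary conditions
$$v(0)=-p(0),\qquad s(0)=0,\qquad s(L)=p(L).$$
For these conditions,
$$J(0)=-(c-V^*)|v|^2\big|_{x=0},\qquad J(L)=\tfrac12V^*(|p|^2+|v|^2)\big|_{x=L}.$$
As in Lemma 6, $A^\flat$ generates a semigroup.

Write $Eu=(u,u|_{x=0},u|_{x=L})\in L^2\times\mathbb C^2\times\mathbb C^2$. Let $u_0\in C_c^\infty(0,L)$, which belongs to both domains, and put
$$u(t)=e^{t(A_\mu-\omega)}u_0,\qquad u^\flat(t)=e^{t(A^\flat-\omega-C_0)}u_0 .$$
For $C_0$ large and independent of $\mu$, (8) gives

$$\int_0^\infty\|Eu^\flat\|^2dt\le C\|u_0\|^2.\tag{24}$$

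For large $\operatorname{Re}\lambda$, the difference of Laplace transforms $W=\hat u-\hat u^\flat$ solves (11), (7) with
$$f=C_0\hat u^\flat,\qquad d_0=-(\hat v^\flat+\beta_0\hat p^\flat)\big|_{x=0},\qquad d_1=-\bigl(\hat v^\flat-(\beta_1^\nu+k^\nu)\hat p^\flat\bigr)\big|_{x=L}.$$
These data are analytic on $\operatorname{Re}\lambda>0$. By Proposition 10, $W$ extends analytically to that half-plane, with $\|EW\|\le C\|E\hat u^\flat\|$.

By (24), $E\hat u$ therefore extends to a function in the Hardy space of the half-plane, of norm at most $C\|u_0\|$. The Hilbert-valued Paley–Wiener theorem and uniqueness of the Laplace transform give
$$\int_0^\infty\|Eu\|^2dt\le C\|u_0\|^2 .$$

By (5) and (7), $|J(0)|+|J(L)|\le C\|Eu\|^2$. Thus (8) gives $\frac d{dt}\langle u,u\rangle\le C\|Eu\|^2$, and hence $\|u(t)\|\le C\|u_0\|$ for all $t$. Density proves the bound in (a). It follows that $\limsup\omega_\mu\le\omega_0$.

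### 5.2 Convergence of the growth bound

Let $\lambda_*$ be an inviscid eigenvalue. Sections 4.1–4.3 hold for any real $\omega$, and we now take $\omega<\operatorname{Re}\lambda_*$. Let $\lambda$ range over a small disc around $\lambda_*-\omega$ in the right half-plane.

Solve (13) with $\tilde f=0$, $m=1$ and $z(0)=(R_1,R_2,1)$. Put
$$D_\nu(\lambda)=z_3(L)-R_3z_1(L)-R_4z_2(L).$$
This function is analytic, and each of its zeros gives an eigenvalue $\lambda+\omega$ of $A_\mu$.

All the $\operatorname{Re}\theta_j$ are bounded above, so $z$ is uniformly bounded. As in Case 2, $z_2\to0$ and $(z_1,z_3)$ converges to the solution that defines $D_0$. By Vitali's theorem, $D_\nu\to D_0$ locally uniformly. Hurwitz's theorem gives eigenvalues of $A_\mu$ tending to $\lambda_*$. Hence $\liminf\omega_\mu\ge\omega_0$, and (a) is proved.

### 5.3 Instability

If $\sigma_0<0$, put $x_*=0$ and $w_*=1/\beta_0<-1$. Otherwise $\sigma_1<0$; put $x_*=L$ and let $w_*$ be the root given by Lemma 9. In both cases the number
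$$\zeta_*=\bar c(x_*)^2\,\mathcal L(w_*),\qquad\text{with }F=\bar F(x_*),$$
has positive real part. Take $\omega=0$, $m=1$ and $\lambda=\zeta/\nu$, with $\zeta$ in a small closed disc around $\zeta_*$.

With $\tilde f=0$, the integral operator in (15) has norm $O(\nu)$ on $L^\infty$. So each vector $\mathbf z=(z_1(0),z_2(0),z_3(L))$ determines a unique solution. This solution is analytic in $\zeta$, and
$$|z_1(L)|+|z_2(L)|+|z_3(0)|\le C\nu|\mathbf z| .$$

The homogeneous boundary conditions form a $3\times3$ linear system for $\mathbf z$. By (16) and (17), its determinant converges uniformly on the disc to
$$D_{\rm in}\Big|_{\Lambda=\zeta/\bar c(0)^2,\ F=\bar F(0)}\ \cdot\ \frac{q(w_3)}{w_3}\Big|_{\Lambda=\zeta/\bar c(L)^2,\ F=\bar F(L)} .$$
This limit vanishes at $\zeta_*$. It is not identically zero, because $w_3$ is injective in $\Lambda$ and $1-\beta_0w$ and $q$ are nonzero polynomials. Hurwitz's theorem gives eigenvalues $\lambda_\nu$ of $A_\mu$ with $\nu\lambda_\nu\to\zeta_*$. This proves (b). ∎

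## 6. Proof of Theorem 2

Now $\mu$ is fixed, functions are real, and constants may depend on $\mu$ and $\gamma$.

### 6.1 Reformulation and linear tools

Put $\rho=\log(H/H^*)$, $v=V-V^*$ and $u=(\rho,v)$. Near the steady state, $\|u\|_X$ is comparable to $\|(H-H^*,V-V^*)\|_X$. System (1) becomes

$$\rho_t+V\rho_x=-v_x-av,\qquad v_t-\nu v_{xx}=\varphi-\alpha\rho_x,\tag{25}$$

where $V=V^*+v$, $\alpha=gH^*e^\rho-\nu V_x$, and
$$\varphi=-(V^*v+\tfrac12v^2)_x+\nu av_x-gH_x^*(e^\rho-1)-S_\mu(x,H^*e^\rho,V)+S_\mu(x,H^*,V^*).$$

Since $b_0c_1\ne0$, for small $\|u\|_X$ the implicit function theorem turns (2) into

$$\rho(0)=\Phi(v(0)),\qquad v_x(0)=0,\qquad v_x(L)=\Psi(u(L)).\tag{26}$$

Here $\Phi$ and $\Psi$ are $C^2$ and vanish at the origin.

Define $\ell(u)\in(\mathsf H^1)'$ by
$$\ell(u)[\psi]=\int_0^L(\varphi-\alpha\rho_x)\psi+\nu\Psi(u(L))\psi(L).$$
The second equation in (25), with its two Neumann conditions, says that
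$$\int v_t\psi+\nu\int v_x\psi_x=\ell(u)[\psi]\qquad\text{for all }\psi\in\mathsf H^1 .$$

Write $\|\rho\|_{\rm tr}=\|\rho\|+|\rho(0)|+|\rho(L)|$. If $\|u\|_X,\|\tilde u\|_X\le\delta$ with $\delta$ small, then

$$\|\ell(u)-\ell(\tilde u)\|_{(\mathsf H^1)'}\le C\bigl(\|\rho-\tilde\rho\|_{\rm tr}+\|v-\tilde v\|_\infty+\delta\|v-\tilde v\|_{\mathsf H^1}\bigr).\tag{27}$$

To see this, write $\alpha\rho_x-\tilde\alpha\tilde\rho_x=\alpha(\rho-\tilde\rho)_x+(\alpha-\tilde\alpha)\tilde\rho_x$. Integrate the first term by parts, using that $\alpha$ is bounded in $\mathsf H^1$. The second term has $L^1$ norm at most $C\delta(\|\rho-\tilde\rho\|+\|v_x-\tilde v_x\|)$. Integrate the first two terms of $\varphi$ by parts as well. The remaining terms are Lipschitz functions of the values of $u$.

Applied to difference quotients in time, (27) gives

$$\|\partial_t\ell(u)\|_{(\mathsf H^1)'}\le C\bigl(\|\rho_t\|_{\rm tr}+\|v_t\|_\infty+\delta\|v_t\|_{\mathsf H^1}\bigr).\tag{28}$$

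For a norm $\|\cdot\|_Z$, write $[w]_Z^2=\int_0^Te^{2\gamma t}\|w(t)\|_Z^2\,dt$. We use two standard linear facts. Their constants do not depend on $T$.

**(T) Transport.** Let $W$ be continuous and bounded between positive constants, and let $W_x$ and $b$ be bounded. Consider $\eta_t+W\eta_x+b\eta=f$, with $f$, the initial data and the inflow data in $L^2$. There is a unique weak solution, given by characteristics. It lies in $C([0,T];L^2)$, has $L^2$ traces at both ends, and satisfies
$$\sup_te^{\gamma t}\|\eta\|+[\eta]_{\rm tr}\le C\bigl(\|\eta|_{t=0}\|+[\eta|_{x=0}]_{\mathbb R}+\min(1,\sqrt T)\,[f]_{L^2}\bigr).$$
The estimate follows on multiplying by $e^{2\gamma t-C_0x}\eta$ with $C_0$ large.

We also need the $\mathsf H^1$ version. Suppose $\rho_t+W\rho_x=f\in L^2(0,T;\mathsf H^1)$, with $\mathsf H^1$ initial and inflow data $\rho_0,\rho^{\rm in}$ that agree at the corner. Then $\eta=\rho_x$ is the solution of
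$$\eta_t+(W\eta)_x=f_x,\qquad \eta|_{t=0}=\rho_0',\qquad W\eta|_{x=0}=f|_{x=0}-\rho_t^{\rm in}.$$
Indeed, for this $\eta$, the function $\rho^{\rm in}+\int_0^x\eta$ solves the original problem. The identity $\rho_t=f-W\eta$ also holds for the traces at both ends.

**(P) Heat equation.** Let $w_0\in L^2$ and $\ell\in L^2(0,T;(\mathsf H^1)')$. The problem $w_t[\psi]+\nu\int w_x\psi_x=\ell[\psi]$, $w|_{t=0}=w_0$, has a unique solution in $C([0,T];L^2)\cap L^2(0,T;\mathsf H^1)$. It satisfies
$$\sup_te^{\gamma t}\|w\|+[w]_{\mathsf H^1}\le C\bigl(\|w_0\|+[\ell]_{(\mathsf H^1)'}+[w]_{L^2}\bigr).$$
The last term can be dropped if $T\le1$.

Suppose in addition that $\ell_t\in L^2(0,T;(\mathsf H^1)')$, that $w_0\in \mathsf H^1$, and that $\psi\mapsto\ell|_{t=0}[\psi]-\nu\int w_0'\psi'$ is represented by some $w_1\in L^2$. Then $w_t$ is the solution with data $w_1$ and $\ell_t$.

### 6.2 Local existence

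Let $R\ge1$ be large and put $T=R^{-4}$. Let $u_0=(\rho_0,v_0)$ satisfy (26), with $\varepsilon:=\|u_0\|_X\le R^{-2}$. The constants in this subsection do not depend on $R$.

Put $Y=L^\infty(0,T;L^2)\cap L^2(0,T;\mathsf H^1)$. Since $\|w\|_\infty^2\le C\|w\|\,\|w\|_{\mathsf H^1}$,

$$\|w\|_{L^2L^\infty}\le CT^{1/4}\|w\|_Y=CR^{-1}\|w\|_Y.\tag{29}$$

Define
$$\mathcal B=\bigl\{w:\ w|_{t=0}=v_0,\ \ \|w\|_{L^\infty\mathsf H^2}+\|w_t\|_Y\le R\varepsilon\bigr\}.$$
This set is nonempty, and it is closed in $Y$ by weak compactness. For $w\in\mathcal B$,

$$\|w_t\|_{L^2L^\infty}+\|w\|_{L^2\mathsf H^2}+\|w\|_{L^\infty\mathsf H^1}\le C\varepsilon.\tag{30}$$

Given $w\in\mathcal B$, solve
$$\rho_t+(V^*+w)\rho_x=-w_x-aw,\qquad\rho|_{x=0}=\Phi(w|_{x=0}),\qquad\rho|_{t=0}=\rho_0 .$$
Then let $v$ solve (P) with data $v_0$ and $\ell(\rho,w)$.

*The map $w\mapsto v$ preserves $\mathcal B$.* By (T) and (30),
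$$\|\rho\|_{L^\infty\mathsf H^1}+[\rho_t]_{\rm tr}\le C\varepsilon .$$
So (28), with $\delta=CR\varepsilon$, gives
$$[\partial_t\ell(\rho,w)]_{(\mathsf H^1)'}\le C(\varepsilon+R^2\varepsilon^2)\le C\varepsilon .$$
By (26), the initial value of $v_t$ is the $L^2$ function $\nu v_0''+(\varphi-\alpha\rho_x)|_{t=0}$, of norm at most $C\varepsilon$. Hence (P) gives $\|v_t\|_Y\le C\varepsilon$.

The equation $\nu v_{xx}=v_t-\varphi+\alpha\rho_x$, with $\varphi,\alpha$ evaluated at $(\rho,w)$, and (30) now give $\|v\|_{L^\infty\mathsf H^2}\le C\varepsilon$. So $v\in\mathcal B$ if $R$ is large.

*The map is a contraction.* For $w,\tilde w\in\mathcal B$, the difference $\rho-\tilde\rho$ solves a transport equation with speed $V^*+w$ and source
$$-(w-\tilde w)(\tilde\rho_x+a)-(w-\tilde w)_x .$$
Its initial value is zero, and its inflow value is at most $C\|w-\tilde w\|_\infty$ in modulus. By (T) and (29),
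$$[\rho-\tilde\rho]_{\rm tr}\le CR^{-1}\|w-\tilde w\|_Y .$$
Then (27), (29) and (P) give $\|v-\tilde v\|_Y\le CR^{-1}\|w-\tilde w\|_Y$.

Fix $R$ large. The fixed point solves (25)–(26) on $[0,R^{-4}]$, with $\sup_t\|u\|_X\le C\|u_0\|_X$. By (T) and (P), $\rho\in C\mathsf H^1$ and $v_t\in CL^2\cap L^2\mathsf H^1$. Also
$$v\in L^\infty\mathsf H^2\cap C\mathsf H^1\subset C([0,T];C^1).$$
Equations (25) then give $v\in C\mathsf H^2$ and $\rho_t\in CL^2$. The same difference estimate, on short time intervals, proves uniqueness in the class of Theorem 2.

### 6.3 The a priori estimate

Let $u$ be a solution on any interval $[0,T]$, with $\sup_t\|u\|_X\le\delta$ small. Put
$$\mathcal N=\sup_te^{\gamma t}\|u\|_X+[u]_X+[v_t]_{\mathsf H^1}+[\rho_t]_{\rm tr},$$
$$\mathcal Z=\|u_0\|_X+[v_t]_{L^\infty}+[v]_{\mathsf H^1}+[\rho]_{L^2}.$$
Both are finite. The constants below do not depend on $T$ or $\delta$.

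*Step 1: $\mathcal N\le C\mathcal Z$.* We have $\|\varphi\|\le C(\|\rho\|+\|v\|_{\mathsf H^1})$. So (25) gives

$$\|v\|_{\mathsf H^2}\le C\bigl(\|v_t\|+\|\rho\|_{\mathsf H^1}+\|v\|_{\mathsf H^1}\bigr).\tag{31}$$

Differentiate the first equation of (25) in $x$, and eliminate $v_{xx}$ with the second. Then $\eta=\rho_x$ solves
$$\eta_t+V\eta_x+(V_x+\alpha/\nu)\eta=(\varphi-v_t)/\nu-(av)_x .$$
By (25) and (26), $|\eta|\le C(|v|+|v_t|)$ at $x=0$. Hence (T) gives
$$\sup_te^{\gamma t}\|\rho_x\|+[\rho_x]_{\rm tr}\le C\mathcal Z .$$
By (31) and (25), it follows that $[u]_X+[\rho_t]_{\rm tr}\le C\mathcal Z$.

Now apply (P) to $v_t$, use (28), and absorb the term containing $\delta$. This gives
$$\sup_te^{\gamma t}\|v_t\|+[v_t]_{\mathsf H^1}\le C\mathcal Z .$$
The weighted $L^2$ bounds on $\rho$, $v$ and their time derivatives also bound $\sup_te^{\gamma t}(\|\rho\|+\|v\|_{\mathsf H^1})$ by $C\mathcal Z$. With (31), this completes Step 1.

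*Step 2: $\mathcal N\le C(\|u_0\|_X+[u]_{L^2})$.* Test the second equation of (25) against $\mathsf H^1_0$ and integrate by parts. We get
$$\|v_t\|_{\mathsf H^{-1}}\le C(\|v\|_{\mathsf H^1}+\|\rho\|).$$
Ehrling's lemma gives, for every $\epsilon,\epsilon'>0$,
$$\|v_t\|_\infty\le\epsilon\|v_t\|_{\mathsf H^1}+C_\epsilon\|v_t\|_{\mathsf H^{-1}},\qquad\|v\|_{\mathsf H^1}\le\epsilon'\|v\|_{\mathsf H^2}+C_{\epsilon'}\|v\| .$$
Insert these bounds in Step 1, choosing first $\epsilon$ and then $\epsilon'$ small.

*Step 3: $[u]_{L^2}\le C\|u_0\|_X+C\delta\mathcal N$.* By (25), $\|u_t-\mathcal Au\|\le C\|u\|_X^2$. Define the boundary errors
$$d_0(t)=\Phi(v(t,0))-\Phi'(0)v(t,0),\qquad d_1(t)=\Psi(u(t,L))-D\Psi(0)u(t,L).$$
Since $\Phi,\Psi\in C^2$, we have $[d_i]_{\mathbb R}+[d_i']_{\mathbb R}\le C\delta\mathcal N$. The function
$$\tilde u=u-d_0\,\Bigl(1-\frac xL,\,0\Bigr)-d_1\,\Bigl(0,\,\frac{x^2(x-L)}{L^2}\Bigr)$$
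takes values in the domain of $A_\mu$. It is a strong solution of $\tilde u_t=A_\mu\tilde u+\tilde f$, with $[\tilde f]_{L^2}\le C\delta\mathcal N$. Since $\omega_\mu<-\gamma$, Duhamel's formula and Young's convolution inequality prove Step 3.

For small $\delta$, Steps 2 and 3 give $\mathcal N\le C\|u_0\|_X$, with $C$ independent of $T$. If $\|u_0\|_X$ is small enough, §6.2 therefore extends the solution by a further time $R^{-4}$ while keeping $\|u\|_X\le\delta$. By induction the solution is global, and $\|u(t)\|_X\le Ce^{-\gamma t}\|u_0\|_X$. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 3.** If $\sigma_0<0$ or $\sigma_1<0$, Theorem 1(b) gives instability. Suppose both are positive.

In the flat model with $\omega=0$, all the $n_{ij}$ vanish. By (20), the inviscid eigenvalues are the solutions of $e^{\lambda\tau}=r_0r_1$, where $\tau=2\bar cL/(\bar c^{\,2}-\bar V^2)$. This gives the classical formula $\omega_0=\tau^{-1}\log|r_0r_1|$ (see [1]). Since
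$$(1+\beta_0)^2(1+\beta_1)^2(1-r_0^2r_1^2)=4\sigma_2,$$
$\omega_0$ and $\sigma_2$ have opposite signs. Theorems 1 and 2 now give the criterion, the limit of $\omega_\mu$, and nonlinear stability.

Gains with $b_0>0$, $b_1\ge0$, $c_1<0$ clearly have all $\sigma_i>0$.

Finally assume (4). Then $\beta_0>0$ and $k\neq0$. The first two inequalities say that
$$r_0^2<\frac{1-F}{1+F},\qquad r_1^2<\frac{1+F}{1-F}.$$
So $\sigma_0,\sigma_2>0$. On the plane $v=\beta_1p+ks$, the form $J$ of (8), with the inviscid coefficients, satisfies
$$2J/c=(F\beta_1^2+2\beta_1+F)|p|^2+2(k+F\beta_1k-\beta_1)\operatorname{Re}(p\overline s)+(Fk^2-2k)|s|^2 .$$
Its determinant is $-[(1-F^2)k^2+2(F+\beta_1)k+\beta_1^2]$. So the form is positive definite by (4).

If $q$ had a root $w\in\Omega$, the vector $(p,v,s)=(1,w,1-w^2)$ would lie in this plane. But $\operatorname{Re}w\le-1$, so this vector would have
$$2J/c=F(1+|w|^2)+2|w|^2\operatorname{Re}w<0 .$$
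Hence there is no such root, and $\sigma_1>0$ by Lemma 9. ∎

**Proof of Corollary 4.** We have $\sigma_0,\sigma_1>0$, so it suffices to show that $\omega_0<0$. Inviscid stability under conditions of this type is due to Hayat and Shang [6,7]. We include a short proof.

Drop the bars and write $S=S_0$. For an inviscid eigenfunction $(h,v)$ with eigenvalue $\lambda$, put
$$Q=Hv+Vh,\qquad e=gh+Vv,\qquad D=g-V^2/H>0 .$$
The equations become $\lambda h+Q_x=0$ and
$$\frac{\lambda Q+2VQ_x}H+(Dh)_x+\Bigl(S_H-\frac{VS_V}H\Bigr)h+\Bigl(\Bigl(\frac VH\Bigr)_x+\frac{S_V}H\Bigr)Q=0 .$$
Choose $\chi>0$ with $\chi'/\chi=(S_H-VS_V/H)/D$. Multiply by $\chi\overline Q$, integrate, and take real parts:
$$\operatorname{Re}\lambda\int_0^L\chi\Bigl(\frac{|Q|^2}H+D|h|^2\Bigr)+\int_0^L\chi\,\frac{gS_V-VS_H}{HD}\,|Q|^2+\Bigl[\chi\operatorname{Re}(e\overline Q)\Bigr]_0^L=0 .$$

The boundary conditions give
$$e\overline Q=gc(F-\beta_0)(1-F\beta_0)|h|^2\ \text{ at }x=0,\qquad e\overline Q=gc(F+\beta_1)(1+F\beta_1)|h|^2\ \text{ at }x=L .$$
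The first coefficient is negative and the second is positive. Hence
$$\operatorname{Re}\lambda\,\|(h,v)\|^2\le-\delta|h(0)|^2 .$$
If $-1\le\operatorname{Re}\lambda\le0$, Gronwall's lemma in (20) gives $\|(h,v)\|\le C|h(0)|$, uniformly in $\operatorname{Im}\lambda$. Therefore $\omega_0\le-\min(1,\delta/C^2)<0$. Theorems 1 and 2 complete the proof. ∎
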